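\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\ifb}{\,\mathrm{fb}^{-1}}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\mH}{m_{H^-}}
\newcommand{\RD}{R_{D^{(*)}}}
\newcommand{\CS}{C_{S_L}}

\title{Double-charm $B$ decays close the gap in the LHC test\\
of the charged Higgs interpretation of $\RD$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A charged Higgs boson lighter than $400\GeV$ remains a candidate explanation
of the $\RD$ anomaly. The proposed $pp\to b\tau\nu$ search cannot test all of
this solution with Run~2 data, because it loses sensitivity when the $bc$
coupling $y_Q$ is large. We point out that in the generic two Higgs doublet
model this region is excluded by existing data on double-charm $B$ decays.
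Tree-level $H^-$ exchange suppresses $\Bb\to DD_s$, enhances $\Bb\to D^*D_s$
and shifts the CP asymmetry of $B^0\to D^+D^-$. Allowing for non-factorizable
corrections of the size seen in control modes, we obtain
$|y_Q|<0.32\,(\mH/200\GeV)$ at $95\%$~C.L. At $200\GeV$ this improves the limit
on $|y_Q|^2$ by a factor of five. As a result, a $b\tau\nu$ search with
$139\ifb$, together with existing stau limits, covers the entire $1\sigma$
region of the current $\RD$ average for $180\GeV\le\mH\le400\GeV$. The new
bound also rules out the proposed common charged Higgs explanation of $\RD$
and the $b\to s\ell^+\ell^-$ data, for any masses of the neutral scalars.
\end{abstract}

\section{Introduction}

The measured lepton flavor universality ratios
\begin{equation}
\RD=\frac{\BR(\Bb\to D^{(*)}\tau\bar\nu)}{\BR(\Bb\to D^{(*)}\ell\bar\nu)}\,,
\qquad \ell=e,\mu,
\end{equation}
have exceeded their Standard Model (SM) values since 2012. The current world
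average and the SM predictions are \cite{HFLAV25,Balta}
\begin{equation}
\begin{aligned}
R_D&=0.358\pm0.024\,, & R_{D^*}&=0.281\pm0.011\,,\\
R_D^{\rm SM}&=0.296\pm0.004\,, & R_{D^*}^{\rm SM}&=0.254\pm0.005\,,
\end{aligned}
\label{eq:RDdata}
\end{equation}
with an experimental correlation of $-0.37$. One of the simplest explanations
is the charged Higgs boson $H^-$ of a generic two Higgs doublet model (G2HDM),
with a coupling $y_Q$ to $bc$ and a coupling $y_\tau$ to $\tau\nu$. Searches
for $\tau\nu$ resonances restrict it to $\mH\le400\GeV$ \cite{IOT}, while the
window $180\GeV\le\mH\le400\GeV$ is open \cite{Iguro22}.

Blanke, Iguro and Zhang \cite{BIZ} showed that a $\tau\nu$ search with an
additional $b$-jet can probe most of this window with $139\ifb$. The part it
misses has $|y_Q|\gg|y_\tau|$. There the signal rate depends only on
$|y_\tau|$, and $B_s$ mixing and di-jet searches still allow
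$|y_Q|\simeq0.5$--$0.9$. This corner has since become more important, for two
reasons. The $\RD$ average now admits smaller couplings, and a large $y_Q$
generates the shift in $C_9$ favored by $b\to s\ell^+\ell^-$ data
\cite{IO,Kumar,Iguro23,CI,GAMBIT}. Same-sign top searches and the proposed
$t\tau\tau$ channel probe it through the neutral scalars, but their reach
depends on the neutral masses \cite{Iguro23}. The recent ATLAS $\tau\nu$
analyses target heavy $W'$ bosons and leptoquarks \cite{ATLAStaunu}.

In this paper we show that this corner is excluded by the decays
$\Bb\to D^{(*)}D_s^-$ and $B^0\to D^+D^-$, and we derive the consequences for
the $b\tau\nu$ search. Several ingredients are known. The $b\to c\bar cs$
operator generated by $y_Q$ was given by Kumar \cite{Kumar}, who used it to
compute $C_9$. Operators of this type have been confronted with lifetimes,
$\Delta\Gamma_s$, rare decays and $B\to J/\psi K$ \cite{JKLL}, and charged
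Higgs effects in charmonium modes were studied in Refs.~\cite{WuSoni,Chiang}.
Closest in method is the work of Kim, Wang and Yang \cite{KWY}, who used
factorized double-charm amplitudes to constrain $R$-parity violation, including
a scalar operator of the opposite chirality. To our knowledge these decays have
not been applied to the $H^-$ solution of the $B$ anomalies. We perform no new
simulation: the collider input is taken from Ref.~\cite{BIZ}, and all our
numbers follow from the formulae and inputs given below.

Section~\ref{sec:model} defines the model. In Sec.~\ref{sec:pheno} we derive
the double-charm amplitudes and collect the inputs. The bound on $y_Q$ and its
implications are presented in Sec.~\ref{sec:results}, and we conclude in
Sec.~\ref{sec:concl}.

\section{Model and parameters}
\label{sec:model}

We use the G2HDM setup of Refs.~\cite{Iguro22,BIZ,Kumar,Iguro23}, in which the
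second doublet has one quark coupling, $\rho_{tc}$, and one lepton coupling.
Because of $SU(2)_L$ invariance, $H^-$ couples the charm quark to all three
down-type quarks,
\begin{equation}
\mathcal L_{\rm int}=\sum_{q=d,s,b}y_q\,H^-(\bar qP_Rc)
-y_\tau H^-(\bar\tau P_L\nu_\tau)+{\rm h.c.},\qquad
y_q=V_{tq}^*\rho_{tc}\,,\quad y_Q\equiv y_b\,.
\label{eq:L}
\end{equation}
The small couplings $y_s$ and $y_d$ play no role at the LHC. They are the
origin of the $B$ mixing constraints used in Refs.~\cite{Iguro22,BIZ}.

The coefficient of $(\bar cP_Lb)(\bar\tau P_L\nu_\tau)$ at $\mu_b=4.2\GeV$, in
units of $2\sqrt2G_FV_{cb}$, is
\begin{equation}
\CS=\eta_S\,\frac{y_Q^*y_\tau}{V_{cb}}\,\frac{v^2}{\mH^2}\,,\qquad
v\equiv(2\sqrt2G_F)^{-1/2}=174.1\GeV .
\label{eq:CS}
\end{equation}
Here $V_{cb}=0.042$, and $\eta_S=m_b(\mu_b)/m_b(\mH)$ describes the QCD running
of a scalar current. We use $\eta_S=1.5$ in numerical examples. With
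$r_{D^{(*)}}=\RD/\RD^{\rm SM}$, one has \cite{Blanke18}
\begin{equation}
r_D=1+1.54\,{\rm Re}\,\CS+1.09|\CS|^2,\qquad
r_{D^*}=1-0.13\,{\rm Re}\,\CS+0.05|\CS|^2 .
\label{eq:rD}
\end{equation}

Integrating out $H^-$ also gives the four-quark Hamiltonian
$-(y_qy_b^*/\mH^2)\,O_S^q$, where
\begin{equation}
O_S^q=(\bar qP_Rc)(\bar cP_Lb)\,,\qquad q=d,s,
\end{equation}
and both bilinears are color singlets. Apart from a small penguin mixing,
included in Sec.~\ref{sec:theory}, $O_S^q$ renormalizes multiplicatively at one
loop, with twice the anomalous dimension of a scalar current \cite{BMU}. At
$\mu_b$ we therefore have
\begin{equation}
\mathcal H_{\rm eff}^{\rm NP}=2\sqrt2G_FV_{cb}V_{cq}^*\,X_q\,O_S^q\,,\qquad
X_q=-\eta_S^2\,\frac{y_qy_b^*}{V_{cb}V_{cq}^*}\,\frac{v^2}{\mH^2}\,.
\label{eq:Xq}
\end{equation}
With $|V_{tb}|\simeq1$ and $V_{tb}V_{ts}^*\simeq-V_{cb}V_{cs}^*$,
Eq.~\eqref{eq:L} gives
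\begin{equation}
X_s=X\,,\qquad X_d=(1-\bar\rho+i\bar\eta)X\,,\qquad
X\equiv\eta_S^2|y_Q|^2\frac{v^2}{\mH^2}
\simeq1.7\,|y_Q|^2\left(\frac{200\GeV}{\mH}\right)^2 ,
\label{eq:X}
\end{equation}
where $(\bar\rho,\bar\eta)=(0.159,0.352)$ is the apex of the unitarity
triangle. The parameter $X$ is positive for any phase of $y_Q$. It carries no
loop or CKM suppression relative to $W$ exchange, and earlier constraints allow
it to be close to one.

Equations~\eqref{eq:CS} and \eqref{eq:X} imply
\begin{equation}
|\CS|=\sqrt X\;\frac{|y_\tau|\,v}{V_{cb}\,\mH}\,,
\label{eq:master}
\end{equation}
in which $\eta_S$ has cancelled. Double-charm decays will bound the first
factor, and the $b\tau\nu$ search the second.

\section{Double-charm phenomenology}
\label{sec:pheno}

\subsection{Strategy}

The decays $\Bb\to D^{(*)}D_s^-$ of $B^-$ and $\Bb^0$ are color allowed and have
no weak exchange contribution. At leading order in $1/N_c$ their amplitudes
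factorize \cite{largeN}, and can be computed from
\begin{equation}
\mathcal H_{\rm eff}=2\sqrt2G_FV_{cb}V_{cs}^*\;a\,\bigl[O_V+x\,O_S^s\bigr],
\qquad O_V=(\bar s\gamma^\mu P_Lc)(\bar c\gamma_\mu P_Lb)\,.
\label{eq:Hfact}
\end{equation}
Here $a\simeq1$, and $x$ is the sum of the $H^-$ term and a small SM penguin
term.

The matrix elements of $O_S^s$ require no new hadronic input. They follow from
the equation of motion
\begin{equation}
i\partial_\mu(\bar q_1\gamma^\mu P_Lq_2)
=m_2\,\bar q_1P_Rq_2-m_1\,\bar q_1P_Lq_2\,.
\end{equation}
By parity, only the scalar density contributes to $\Bb\to D$. Only the
pseudoscalar density contributes to $\Bb\to D^*$ and to the creation of the
$D_s^-$. Writing $\langle D_s^-(q)|\bar s\gamma^\mu P_Lc|0\rangle=Fq^\mu$, we
find
\begin{align}
\langle D_s^-|\bar sP_Rc|0\rangle&=-\frac{F\,m_{D_s}^2}{m_c+m_s}\,,\nonumber\\
\langle D|\bar cP_Lb|\Bb\rangle
&=+\frac{q_\mu\langle D|\bar c\gamma^\mu P_Lb|\Bb\rangle}{m_b-m_c}\,,\qquad
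\langle D^*|\bar cP_Lb|\Bb\rangle
=-\frac{q_\mu\langle D^*|\bar c\gamma^\mu P_Lb|\Bb\rangle}{m_b+m_c}\,.
\end{align}
Hence $\langle O_S^s\rangle/\langle O_V\rangle$ equals $-\kappa$ for $DD_s$ and
$+\kappa_*$ for $D^*D_s$, with
\begin{equation}
\kappa=\frac{m_{D_s}^2}{(m_c+m_s)(m_b-m_c)}=1.18\,,\qquad
\kappa_*=\frac{m_{D_s}^2}{(m_c+m_s)(m_b+m_c)}=0.76\,.
\end{equation}
We used $(m_b,m_c,m_s)=(4.2,\,0.92,\,0.078)\GeV$ at $\mu_b$. These factors and
their signs agree with the known ones for the SM penguin operators \cite{KWY}.

The amplitudes are then
\begin{align}
|A(DD_s)|&=N\,(m_B^2-m_D^2)\,f_0\;
\bigl|1+\delta_1-\kappa x\,(1+\delta_2)\bigr|\,,\nonumber\\
|A(D^*D_s)|&=N\,2m_Bp_{D^*}A_0\;
\bigl|1+\delta_3+\kappa_*x\,(1+\delta_4)\bigr|\,,
\label{eq:amps}
\end{align}
with $N=G_F|V_{cb}V_{cs}|\,a\,f_{D_s}/\sqrt2$. The form factors $f_0$ and $A_0$
are taken at $q^2=m_{D_s}^2$, and $p_{D^{(*)}}$ is the momentum in the $B$ rest
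frame. The four $\delta_i$ parametrize the corrections to factorization. Using
$\Gamma=p|A|^2/(8\pi m_B^2)$, we obtain for $\delta_i=0$
\begin{equation}
\mathcal R\equiv\frac{\BR(\Bb\to DD_s^-)}{\BR(\Bb\to D^*D_s^-)}
=\mathcal R_0\left(\frac{1-\kappa x}{1+\kappa_*x}\right)^2,\qquad
\mathcal R_0=\frac{p_D}{p_{D^*}}
\left[\frac{(m_B^2-m_D^2)f_0}{2m_Bp_{D^*}A_0}\right]^2 .
\label{eq:R}
\end{equation}
The CKM factors, $f_{D_s}$ and $a$ cancel in $\mathcal R_0$, while the two
$H^-$ effects add up. The $DD_s$ amplitude vanishes at $x=0.85$, which lies
inside the previously allowed range.

Our second observable is the mixing-induced CP asymmetry $S$ of
$B^0\to D^+D^-$. By Eq.~\eqref{eq:X}, the $H^-$ term has the weak phase of the
SM top penguin, whose effect on $S$ is well known \cite{DDpenguin}. We can thus
write
\begin{equation}
A(\Bb^0\to D^+D^-)\propto
V_{cb}V_{cd}^*\,\bigl[1-\xi\,(1-\bar\rho+i\bar\eta)\bigr],
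\label{eq:ADD}
\end{equation}
where $\xi$ is linear in $x$ and is given in Eq.~\eqref{eq:xi}. For real $\xi$
the bracket has a phase $-\theta$, and that of the CP-conjugate amplitude has
phase $+\theta$. Including the mixing phase $2\beta=45.4^\circ$, we get
\begin{equation}
S=-\sin(2\beta+2\theta)\,,\qquad
\tan\theta=\frac{\xi\bar\eta}{1-\xi(1-\bar\rho)}\,.
\label{eq:S}
\end{equation}
An absorptive part of $\xi$ enters $S$ only at second order. For
$\xi=0,\,0.1,\,0.2,\,0.3$ one finds $-S=0.712,\,0.764,\,0.820,\,0.879$. In this
range, which is the one we need,
\begin{equation}
-S\simeq0.709+0.56\,\xi
\label{eq:Slin}
\end{equation}
holds to about $0.003$.

\subsection{Inputs}

\subsubsection{Theory inputs and uncertainties}
\label{sec:theory}

\paragraph{Wilson coefficients.}
The SM coefficients near $\mu_b$ are \cite{BBL}
\begin{equation}
(C_1,\dots,C_6)=(-0.185,\ 1.082,\ 0.014,\ -0.035,\ 0.009,\ -0.041).
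\end{equation}
They give $a_1=C_2+C_1/3=1.02$, $a_4=C_4+C_3/3=-0.030$ and
$a_6=C_6+C_5/3=-0.038$. In Eq.~\eqref{eq:Hfact} this means $a=a_1+a_4=0.99$ and
$x_{\rm SM}=-2a_6/a=0.077$. We assign an error of $0.03$ to $x_{\rm SM}$ to
cover the scheme dependence and penguin contractions.

The operator $O_S^s$ is $-1/2$ times the charm component of the penguin
operator $O_6$, so it also mixes into $C_3,\dots,C_6$. The relevant anomalous
dimensions are $(-\frac29,\frac23,-\frac29,\frac23)\,\alpha_s/4\pi$ \cite{BBL}.
With $\int(\alpha_s/4\pi)\,d\ln\mu\simeq0.05$ between $\mu_b$ and $\mH$, the
leading logarithm is
$\Delta a_6=(\frac23-\frac2{27})\times0.05\times X/2=0.015X$. This reduces the
$H^-$ effect by $3\%$. The similar shift of $a_4$ is negligible next to $a_1$.
Altogether,
\begin{equation}
x=(0.077\pm0.030)+0.98\,X\,.
\label{eq:x}
\end{equation}

\paragraph{Form factors.}
We obtain $f_0/A_0$ from the measured $\Bb\to D^{(*)}\ell\bar\nu$ spectra, to
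which $H^-$ does not contribute. The parametrization of Ref.~\cite{CLN} serves
only to interpolate these spectra. In terms of the recoil $w$ and
$z=(\sqrt{w+1}-\sqrt2)/(\sqrt{w+1}+\sqrt2)$, it reads
\begin{align}
f_+&=K_D\,\mathcal G(1)\bigl[1-8\rho^2z+(51\rho^2-10)z^2
-(252\rho^2-84)z^3\bigr],\nonumber\\
A_0&=K_{D^*}R_0(w)\,\mathcal F(1)\bigl[1-8\rho^2z+(53\rho^2-15)z^2
-(231\rho^2-91)z^3\bigr],
\label{eq:CLN}
\end{align}
with $K_M=(m_B+m_M)/(2\sqrt{m_Bm_M})$. The evaluation is shown in
Tab.~\ref{tab:ff}.

Two further ratios are needed. Lattice QCD gives
$f_0/f_+=0.753,\,0.787,\,0.822$ at $q^2=11.6,\,10.0,\,8.5\GeV^2$ \cite{MILC}.
These values and the constraint $f_0(0)=f_+(0)$ lie on the line
$1-0.0212\,q^2/{\rm GeV}^2$, to which we assign a $2\%$ error. For $R_0$ we use
$1.14-0.11(w-1)+0.01(w-1)^2$ \cite{FKN}. At $q^2=0$, where $w=1.50$, the
kinematic constraint on $A_0$ fixes $R_0$ in terms of the measured ratio
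$R_2(1.50)=0.89$ \cite{HFLAV21}:
\begin{equation}
R_0(1.50)=\frac{m_B+m_{D^*}-(m_B-m_{D^*})R_2}{2m_{D^*}}=1.09\,.
\end{equation}
This agrees with the expression above. We only have to move by
$\Delta w=0.18$ from this point, and assign a $5\%$ error to $R_0$. Adding all
errors in quadrature, we find
\begin{equation}
f_0/A_0=0.937\pm0.058\,,\qquad
\mathcal R_0=1.85\,(f_0/A_0)^2=1.62\pm0.20\,.
\label{eq:R0}
\end{equation}

\begin{table}[t]
\centering
\begin{tabular}{l||c|c}
\hline\hline
 & $\Bb\to D$ & $\Bb\to D^*$\\ \hline\hline
$10^3\,\eta_{\rm EW}|V_{cb}|\times\{\mathcal G(1),\ \mathcal F(1)\}$
 & $41.53\pm0.98$ & $35.00\pm0.36$\\
slope $\rho^2$ & $1.129\pm0.033$ & $1.121\pm0.024$\\ \hline
$w$ & $1.393$ & $1.321$\\
$p_{D^{(*)}}$ [GeV] & $1.812$ & $1.735$\\
square bracket in Eq.~\eqref{eq:CLN} & $0.673$ & $0.719$\\
$K_{D^{(*)}}$ & $1.138$ & $1.119$\\
$\{f_0/f_+,\ R_0\}$ & $0.918\pm0.018$ & $1.106\pm0.055$\\ \hline
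$10^3\,\eta_{\rm EW}|V_{cb}|\times\{f_0,\ A_0\}$ & $29.2$ & $31.1$\\
\hline\hline
\end{tabular}
\caption{Form factors at $q^2=m_{D_s}^2$. The first two rows are the averages
of Ref.~\cite{HFLAV21}, and $\eta_{\rm EW}=1.0066$.}
\label{tab:ff}
\end{table}

\paragraph{Non-factorizable corrections.}
No factorization theorem holds in the heavy-quark limit when the emitted meson
is heavy \cite{BBNS}. The size of the $\delta_i$ is therefore our main
assumption. Apart from the penguin contractions treated above, they are of
order $1/N_c^2$ \cite{largeN}. We take them to be independent Gaussian
uncertainties,
\begin{equation}
\delta_i=0\pm1/9\,.
\label{eq:delta}
\end{equation}
Their imaginary parts enter the limit derived below only at second order.

This size can be checked in modes to which $O_S^s$ does not contribute at
leading order, because $\langle D_s^*|\bar sP_Rc|0\rangle=0$. The $DD_s^*$
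amplitude follows from the first line of Eq.~\eqref{eq:amps} by setting $x=0$
and replacing $f_{D_s}(m_B^2-m_D^2)f_0$ by $2f_{D_s^*}m_Bp_Df_+(m_{D_s^*}^2)$.
With $f_{D_s^*}=274\,$MeV \cite{HPQCD} it gives
$\BR(\Bb^0\to D^+D_s^{*-})=9.5\times10^{-3}$. The measured value
$(7.4\pm1.6)\times10^{-3}$ \cite{PDG} corresponds to $\delta=-0.12\pm0.10$.
In $\Bb^0\to D^{*+}D_s^{*-}$ the longitudinal fraction is $0.578\pm0.015$
\cite{LHCbfL}, against about $0.52$ in factorization \cite{LR}. This is a $12\%$
correction to a ratio of two amplitudes, for which Eq.~\eqref{eq:delta} allows
$16\%$. Both checks support Eq.~\eqref{eq:delta}.

For $B^0\to D^+D^-$ the chiral factor is
$\kappa_d=m_D^2/[(m_c+m_d)(m_b-m_c)]=1.15$, and
\begin{equation}
\xi=\frac{\kappa_d\,a\,x-a_4}{a_1}=1.12\,(1\pm0.3)\,x+0.03\pm0.10\,.
\label{eq:xi}
\end{equation}
The relative error of order $1/N_c$ accounts for the exchange topology present
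in this mode. The additive error allows for long-distance penguins almost as
large as the entire SM value, $\xi_{\rm SM}=0.12$.

\subsubsection{Experimental inputs}

\begin{table}[t]
\centering
\begin{tabular}{l||c|c|c}
\hline\hline
 & $10^3\,\BR(DD_s^-)$ & $10^3\,\BR(D^*D_s^-)$ & $\ln\mathcal R$\\ \hline\hline
$\Bb^0$, PDG 2022 \cite{PDG} & $7.2\pm0.8$ & $8.0\pm1.1$ & $-0.11\pm0.18$\\
$B^-$, PDG 2022 \cite{PDG} & $9.0\pm0.9$ & $8.2\pm1.7$ & $+0.09\pm0.23$\\
$\Bb^0$, Belle II \cite{BelleII} & $8.9\pm0.7$ & $8.3\pm1.2$ & $+0.07\pm0.16$\\
$B^-$, Belle II \cite{BelleII} & $9.5\pm0.8$ & $6.5\pm1.2$ & $+0.38\pm0.20$\\
\hline\hline
\end{tabular}
\caption{Measured branching ratios. The Belle~II results are not contained in
the 2022 averages.}
\label{tab:data}
\end{table}

The measurements of $\Bb\to D^{(*)}D_s^-$ are listed in Tab.~\ref{tab:data}. By
isospin symmetry $\mathcal R$ is the same for $B^-$ and $\Bb^0$. Treating the
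errors as uncorrelated, we obtain $\ln\mathcal R=0.09\pm0.09$ with $\chi^2=3.4$
for three degrees of freedom, that is
\begin{equation}
\mathcal R^{\rm exp}=1.10\pm0.10\,.
\label{eq:Rexp}
\end{equation}
The SM value from Eq.~\eqref{eq:R} is $1.2$.

The CP asymmetry has been measured as $-0.549\pm0.085\pm0.015$ by LHCb,
$-1.06^{+0.21}_{-0.14}\pm0.08$ by Belle and $-0.63\pm0.36\pm0.05$ by BaBar
\cite{SDD}. The weighted mean, using the upper Belle error, is
$-0.615\pm0.079$ with $\chi^2=4.5$ for two degrees of freedom. We enlarge the
error by the usual scale factor of $1.5$ and use
\begin{equation}
S^{\rm exp}=-0.615\pm0.118\,.
\label{eq:Sexp}
\end{equation}

\section{Results}
\label{sec:results}

We first derive the bound on $y_Q$, which uses only existing data. We then
combine it with the expected $b\tau\nu$ sensitivity, and finally turn to
$b\to s\ell^+\ell^-$.

\subsection{Bound on the quark coupling}

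Equations~\eqref{eq:R0} and \eqref{eq:Rexp} give
$r\equiv(\mathcal R^{\rm exp}/\mathcal R_0)^{1/2}=0.824\pm0.064$, and
Eq.~\eqref{eq:R} has two solutions for $x$. The larger one is
$x=(1+r)/(\kappa-r\kappa_*)=3.3$. It is excluded by the absolute rate, since
Eq.~\eqref{eq:amps} with $f_{D_s}=250\,$MeV gives
\begin{equation}
\BR(\Bb^0\to D^{*+}D_s^-)=7.2\times10^{-3}\,(1+\kappa_*x)^2 .
\end{equation}
This is $8.1\times10^{-3}$ in the SM, but more than ten times the measured value
for $x=3.3$. The other solution, including the $\delta_i$, is
\begin{equation}
x=\frac{1+\delta_1-r(1+\delta_3)}{\kappa(1+\delta_2)+r\kappa_*(1+\delta_4)}
=0.098\pm0.042\pm0.082\,.
\label{eq:xR}
\end{equation}
With $\Delta=\kappa+r\kappa_*=1.81$, the first error is
$(1+\kappa_*x)\,\sigma_r/\Delta$ and the second is
$[1+r^2+x^2(\kappa^2+r^2\kappa_*^2)]^{1/2}/(9\Delta)$. Both grow with $x$. Here
and in the next equation we therefore evaluate the errors at $x=0.25$, the
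upper end of the allowed range.

Equations~\eqref{eq:Slin} and \eqref{eq:xi} give $-S=0.726+0.627x$, with
theory errors of $0.056$ and $0.047$. In the physical range, the likelihood
from Eq.~\eqref{eq:Sexp} is thus a Gaussian with
\begin{equation}
x=-0.18\pm0.22\,.
\label{eq:xS}
\end{equation}
The average of Eqs.~\eqref{eq:xR} and \eqref{eq:xS} is $x=0.057\pm0.085$, and
Eq.~\eqref{eq:x} yields
\begin{equation}
X=\hat X\pm\sigma_X=-0.021\pm0.092\,.
\end{equation}
We set the limit with the CL$_s$ method, which here is equivalent to a flat
prior on $X\ge0$. If $\Phi$ is the normal distribution function, the condition
is $\Phi[(\hat X-X_{\max})/\sigma_X]=0.05\,\Phi[\hat X/\sigma_X]$. It gives
$X_{\max}=\hat X+2.04\,\sigma_X$, so that
\begin{equation}
X<0.17\,,\qquad |y_Q|<0.32\,\frac{\mH}{200\GeV}\qquad(95\%\ {\rm C.L.}).
\label{eq:bound}
\end{equation}
From $\mathcal R$ alone the limit would be $X<0.21$. With both observables and
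the errors in Eq.~\eqref{eq:delta} doubled, it would be $X<0.23$. The bound
does not depend on $y_\tau$, on the $H^-$ branching ratios or on the neutral
scalar masses.

\begin{table}[t]
\centering
\begin{tabular}{c||c|c|c|c||c|c}
\hline\hline
 & \multicolumn{4}{c||}{benchmark points of Ref.~\cite{BIZ}}
 & \multicolumn{2}{c}{this work}\\
$\mH$ [GeV] & $(y_Q,\,y_\tau)$ & $X$ & $\mathcal R$ & $|\CS|$
 & $|y_Q|_{\max}$ & $|\CS|_{\max}$\\ \hline\hline
180 & $(0.64,\,0.062)$ & 0.86 & 0.004 & 1.33 & 0.28 & 0.60\\
200 & $(0.74,\,0.055)$ & 0.93 & 0.015 & 1.10 & 0.32 & 0.48\\
250 & $(0.81,\,0.056)$ & 0.72 & 0.004 & 0.79 & 0.39 & 0.39\\
300 & $(0.88,\,0.061)$ & 0.59 & 0.04  & 0.65 & 0.47 & 0.35\\
350 & $(0.52,\,0.063)$ & 0.15 & 0.64  & 0.29 & 0.55 & 0.31\\
400 & $(0.88,\,0.069)$ & 0.33 & 0.27  & 0.41 & 0.63 & 0.30\\
\hline\hline
\end{tabular}
\caption{Left: the ``moon'' points of Ref.~\cite{BIZ}, where the expected
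$139\ifb$ $b\tau\nu$ limit meets the earlier bound on $y_Q$. The values of $X$,
$\mathcal R$ and $|\CS|$ follow from Eqs.~\eqref{eq:X}, \eqref{eq:R} and
\eqref{eq:CS}; the measured ratio is $\mathcal R=1.10\pm0.10$. Right: the
present bound \eqref{eq:bound} and the projected bound \eqref{eq:Cmax}.}
\label{tab:res}
\end{table}

Table~\ref{tab:res} compares Eq.~\eqref{eq:bound} with the earlier limits. For
$\mH\le300\GeV$ the bound on $|y_Q|^2$ improves by a factor of $3.5$ to $5.5$.
The benchmark points at these masses predict a ratio $\mathcal R$ more than 25
times below the data, so their exclusion does not rest on the details of our
error estimate. The $200\GeV$ point also predicts $S\simeq+0.6$, which has the
wrong sign. Only at $350\GeV$ is the earlier di-jet limit slightly stronger
than ours.

\subsection{Coverage of the $H^-$ solution to the $\RD$ anomaly}

We first determine how large $|\CS|$ has to be. Eliminating ${\rm Re}\,\CS$
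from Eq.~\eqref{eq:rD} and inserting Eq.~\eqref{eq:RDdata} gives
\begin{equation}
|\CS|^2=0.594\,(r_D-1)+7.04\,(r_{D^*}-1)
=0.87\pm0.29_{\rm exp}\pm0.15_{\rm SM}\,.
\end{equation}
This expression is linear in the observables. Its minimum on the ellipse
$\chi^2\le\chi_0^2$ therefore lies $\chi_0$ standard deviations below the
central value. The $1\sigma$ ellipse has $\chi_0^2=2.30$, so for any phase of
$\CS$ it requires
\begin{equation}
|\CS|\ge0.61\,.
\label{eq:Cmin}
\end{equation}
This includes the SM uncertainty. For the purely experimental ellipse the
number is $0.66$, and for the experimental $2\sigma$ ellipse it is $0.39$. The
newer coefficients of Ref.~\cite{IKW} would raise Eq.~\eqref{eq:Cmin} to $0.67$.
Table~\ref{tab:res} shows that, with the earlier bounds on $y_Q$, the
$b\tau\nu$ search does not reach Eq.~\eqref{eq:Cmin} for $\mH\le300\GeV$.

Equations~\eqref{eq:master}, \eqref{eq:bound} and \eqref{eq:Cmin} show that the
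tauonic decay of $H^-$ can no longer be made very rare. Every $1\sigma$
solution has
\begin{equation}
|y_\tau|>0.071\,\frac{\mH}{200\GeV}\,,\qquad
t\equiv\left|\frac{y_\tau}{y_Q}\right|=\frac{\eta_SV_{cb}|\CS|}{X}>0.22\,,
\end{equation}
and hence $\BR(H^-\to\tau\nu)=t^2/(3+t^2)\gtrsim1.6\%$.

Now suppose that the $b\tau\nu$ search finds no excess. At fixed mass its
signal is proportional to $|y_Qy_\tau|^2/(3|y_Q|^2+|y_\tau|^2)$ \cite{BIZ}, so
the limit takes the form
\begin{equation}
|y_\tau|^2\le y_0^2\,(1+t^2/3)\,.
\label{eq:lhc}
\end{equation}
The benchmark points of Tab.~\ref{tab:res} saturate this inequality and have
$t<0.13$. We can thus set $y_0$ equal to their $y_\tau$, which overestimates it
by less than $0.3\%$. There are three ranges of $t$ to consider.

\begin{itemize}
\item For $t\le1/4$, Eq.~\eqref{eq:lhc} gives $|y_\tau|\le1.011\,y_0$. With
Eqs.~\eqref{eq:master} and \eqref{eq:bound} we obtain
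\begin{equation}
|\CS|\le|\CS|_{\max}\equiv1.011\,\sqrt{X_{\max}}\;\frac{y_0\,v}{V_{cb}\,\mH}
=y_0\,\frac{1.73\,{\rm TeV}}{\mH}\,.
\label{eq:Cmax}
\end{equation}

\item For $1/4\le t\le12$, Eqs.~\eqref{eq:CS} and \eqref{eq:lhc} give
\begin{equation}
|\CS|\le\frac{\eta_S\,y_0^2v^2}{V_{cb}\,\mH^2}\left(\frac1t+\frac t3\right)
\le\frac{49}{12}\,\frac{\eta_S\,y_0^2v^2}{V_{cb}\,\mH^2}\,,
\end{equation}
because the bracket is convex and equals $49/12$ at both ends. The right-hand
side is $9.8\,\eta_S\,(y_0v/\mH)\,|\CS|_{\max}$. Since $y_0v/\mH\le0.060$ at
all six masses, Eq.~\eqref{eq:Cmax} holds here too, for any $\eta_S<1.7$.

\item For $t\ge12$ one has $\BR(H^-\to\tau\nu)\ge48/49$. Electroweak $H^+H^-$
production then gives at least $95\%$ of the rate of left-handed staus decaying
to a massless neutralino. As in Refs.~\cite{Iguro22,BIZ} we apply the stau
limits to this case. They now extend from $115\GeV$ to $425\GeV$ \cite{stau},
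and exclude this range in the whole mass window.
\end{itemize}

Equation~\eqref{eq:Cmax} therefore applies to all couplings that are not
already excluded. Its values are given in the last column of
Tab.~\ref{tab:res}. They lie below Eq.~\eqref{eq:Cmin} at all six masses, and
also in between if $y_0$ is interpolated linearly. This is our main result:
\emph{a $b\tau\nu$ search with $139\ifb$ covers the entire $1\sigma$ region of
the $\RD$ anomaly for $180\GeV\le\mH\le400\GeV$.} For $\mH\ge300\GeV$ it also
covers the entire experimental $2\sigma$ ellipse.

The margin is small at $180\GeV$. With the weaker limits quoted below
Eq.~\eqref{eq:bound}, $|\CS|_{\max}$ rises there to $0.66$--$0.69$, and a narrow
strip of the $1\sigma$ region would survive. The coverage is much less
sensitive to the hadronic errors at higher masses. It requires only
$X_{\max}<0.28$ for $\mH\ge200\GeV$, and $X_{\max}<0.42$ for $\mH\ge250\GeV$.

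\subsection{Impact on $b\to s\ell^+\ell^-$ and role of other couplings}

The $H^-$ contribution to $C_9$ comes from closing the charm loop of the same
operator $O_S^s$. For a matching scale of $200\GeV$, Ref.~\cite{Kumar} finds
$\Delta C_9=5.17\,\tilde C$, where $\tilde C=-X/(2\eta_S^2)$ in our notation.
The coefficient depends only logarithmically on $\mH$. Hence
\begin{equation}
\Delta C_9\simeq-1.15\,X>-0.20\,.
\end{equation}
The common explanation of both anomalies in Refs.~\cite{Kumar,Iguro23} uses
$\Delta C_9=-0.95\pm0.13$ and is therefore excluded. For example, the best-fit
point $|\rho_{tc}|=0.659$, $\mH=200\GeV$ of Ref.~\cite{Kumar} has $X=0.74$ and
$\mathcal R<0.01$. Our bound also applies below the top mass. The three
benchmarks of Ref.~\cite{CI}, with $\mH=130\GeV$ and $\rho_{tc}=0.47$--$0.53$,
have $X\simeq0.9$--$1.1$ and $\mathcal R<0.1$. They are excluded as well.

Finally, consider extending the model by couplings $\rho_{cc}$ and $\rho_{uc}$,
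so that $y_q=\sum_iV_{iq}^*\rho_{ic}$. The relation between $C_9$ and
$\mathcal R$ is unchanged, since both depend on $X_s$. For real $X_s$,
$\mathcal R$ alone still gives $\Delta C_9\gtrsim-0.24$.

The bound on $y_Q$ can be weakened by tuning $\rho_{cc}$ to cancel $X_s$, but
this does not cancel $X_d$. For $\rho_{uc}=0$, CKM unitarity gives
$\sum_qV_{uq}y_q=0$. With Eq.~\eqref{eq:Xq} and
$V_{us}V_{cs}^*\simeq-V_{ud}V_{cd}^*$ this becomes
\begin{equation}
X_d-X_s=-\frac{\bar\rho-i\bar\eta}{|V_{ud}|^2}\,X
\end{equation}
for any $\rho_{cc}$. The bracket in Eq.~\eqref{eq:ADD} is now
$1-\xi_{\rm SM}(1-\bar\rho+i\bar\eta)-1.1X_d$. For $X_s=0$, the first four
points of Tab.~\ref{tab:res} predict $S\le-0.97$, about $3\sigma$ away from
Eq.~\eqref{eq:Sexp}. To remove both effects one must tune $\rho_{cc}$ and
$\rho_{uc}$ such that $y_s=y_d=0$. Our bound does not apply in that limit, and
neither do the $B$ mixing bounds used in Refs.~\cite{Iguro22,BIZ}.

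\section{Conclusions}
\label{sec:concl}

A light charged Higgs that explains $\RD$ also mediates $b\to c\bar cs$ and
$b\to c\bar cd$ transitions at tree level. For the largest couplings allowed so
far, its contribution nearly cancels the SM amplitude for $\Bb\to DD_s$, in
conflict with the data. From the ratio of the $DD_s$ and $D^*D_s$ rates and the
CP asymmetry of $B^0\to D^+D^-$ we obtained $|y_Q|<0.32\,(\mH/200\GeV)$. The
precise number depends on the size of non-factorizable corrections, which we
estimated by $1/N_c$ counting and checked in two control modes. Doubling them
weakens the limit on $|y_Q|$ by about $15\%$.

This bound uses existing measurements only. It removes the large-$y_Q$ region
in which a $1\sigma$ solution could hide from the $b\tau\nu$ search. It also
limits the charm-loop contribution to $|\Delta C_9|\lesssim0.2$, far below what
a common explanation with the $b\to s\ell^+\ell^-$ data needs.

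The $H^-$ interpretation of $\RD$ alone is not yet excluded, since the
$b\tau\nu$ reach is a projection based on the fast simulation of
Ref.~\cite{BIZ}. At that sensitivity, however, an analysis of the Run~2 data
would test the whole $1\sigma$ region of the low-mass window, without any
improvement of the di-jet searches.

\end{document}
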